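\documentclass[11pt,a4paper]{article}
\usepackage{amsfonts,amssymb,amsmath,amsthm}
\DeclareMathOperator{\Tr}{Tr}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\Ad}{Ad}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{prop}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{definition}[theorem]{Definition}
\newcommand{\A}{\mathcal{A}}
\newcommand{\Abb}{\mathbb{A}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Cas}{\mathcal{C}}
\newcommand{\DD}{\mathcal{D}}
\newcommand{\E}{\mathcal{E}}
\newcommand{\HH}{\mathcal{H}}
\newcommand{\LL}{\mathcal{L}}
\newcommand{\M}{\mathcal{M}}
\newcommand{\Act}{\mathcal{S}}
\newcommand{\Sp}{\mathbb{S}}
\newcommand{\U}{\mathcal{U}}
\newcommand{\g}{\mathfrak{g}}
\newcommand{\hh}{\mathfrak{h}}
\newcommand{\la}{\lambda}
\newcommand{\eps}{\varepsilon}
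\newcommand{\ox}{\otimes}

\begin{document}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}

\begin{center}
{\Large\textbf{Spectral action on $G_q$ and its classical limit}}

\vspace{1cm}
{\large\textbf{Abstract}}
\end{center}

\begin{quote}
For the $q$-deformation of any compact simple simply connected Lie group, the spectral action of the isospectral Dirac operator coupled to a gauge potential is expanded to all orders as $\Lambda\to\infty$ and $q\to1$ at any polynomial rate. The coefficients are smooth functions of $\Lambda|\log q|$, and their values at zero give the Einstein--Yang--Mills action. The tadpole is obtained in closed form and compared with the known singular terms on $SU_q(2)$.
\end{quote}

\tableofcontents

\section{Introduction}

Equivariant Dirac operators on quantum groups were first constructed for $SU_q(2)$ \cite{CP,Connes,DLSSV}. The operator of \cite{DLSSV} has the spectrum of the round sphere. Neshveyev and Tuset \cite{NT1} found its analogue $D$ on $G_q$ for every compact simple simply connected group $G$, and proved that these operators form a continuous family through $q=1$ \cite{NT3}. One would therefore expect the spectral action \cite{CC}
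\begin{equation}\label{action}
\Act:=\Tr\,\Phi\big((D+A)/\Lambda\big)
\end{equation}
of a selfadjoint one-form $A$ to deform the Einstein--Yang--Mills action on $G$.

The computation of Iochum, Levy and Sitarz on $SU_q(2)$ \cite{ILS} shows that the matter is not so simple. At fixed $q$, the expansion of \eqref{action} contains a tadpole of order $\Lambda^2$ which is absent on the sphere. The next coefficients typically have poles at $q=1$, and when a limit exists it need not be the classical one. Thus the limits $\Lambda\to\infty$ and $q\to1$ do not commute. To our knowledge no relation between the two expansions has been established, even for $SU_q(2)$. The classical limit of a heat trace was studied in \cite{EIS}, for the unfluctuated Dirac operator of the standard Podle\'s sphere.

Our aim is to describe the joint limit for every $G$. Put $q=e^{-h}$ and $d=\dim G$. We prove that for any $\theta>0$, uniformly in the region $0\le h\le\Lambda^{-\theta}$,
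\begin{equation}\label{intro}
\Act\ \sim\ \sum_{k\geq0}\Lambda^{d-k}\,\Act_k(h\Lambda),
\end{equation}
where the $\Act_k$ are smooth functions on $[0,\infty)$ and the $\Act_k(0)$ are the classical coefficients. We compute $\Act_1$ for every one-form. It is an average of the classical gauge potential against square roots of Poisson kernels of the complexified group. It vanishes at $0$, and at infinity it only sees the maximal torus. For the one-form $a^*[D,a]$ on $SU_q(2)$, its expansion at infinity gives both the tadpole and the leading pole found in \cite{ILS}.

The main difficulty is that highest weights $\la$ of size $1/h$ contribute. Perturbation theory in $h$ does not reach them, and the formulae available for large $\la$ have poles near the walls of the Weyl chamber. We show that the trace over each Peter--Weyl block is given exactly, for all $\la$, by one Weyl-invariant holomorphic function of $h(\la+\rho)$ and $h$.

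Section 2 contains two general summation results. In section 3 we recall the triple and prove that the Drinfeld twist is analytic in $h$. The expansion \eqref{intro} is established in section 4, and the tadpole is computed in section 5. Section 6 gives examples, and section 7 determines when the commutative action is recovered.

\section{Spectral action with two scales}

Let $G$ have rank $r$, complex Lie algebra $\g$, Weyl group $W$ and maximal torus $T=\exp(i\hh_\R)$. We identify $\hh_\R$ with its dual by the invariant form for which short roots have square length $2$. The simple roots are $\alpha_i$, the fundamental weights are $\omega_i$, and $Q_+=\sum\mathbb N\alpha_i$. The weight lattice $P$ has covolume one for the measure $d\xi$, and $\hh^+$ is the open dominant chamber. For a dominant weight $\la\in P_+$ we always write
$$
x:=\la+\rho,\qquad \Pi(x):=\prod_{\alpha>0}\frac{(\alpha,x)}{(\alpha,\rho)} .
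$$
The polynomial $\Pi^2$ has degree $d-r$. The cut-off $\Phi$ is an even Schwartz function, written $\Phi(u)=\varphi(u^2)$, and $\Lambda\geq1$.

\subsection{Expansion in block traces}

\begin{lemma}\label{taylor}
Let $\HH=\bigoplus_{\la\in P_+}\HH_\la$, with projections $P_\la$ and $\dim\HH_\la=O(|x|^{d-r})$. Let $K\geq0$ be selfadjoint with $\|(K-|x|^2)^jP_\la\|\le c_j|x|^j$ for all $j$ and $\la$. Put
$$
Z_j:=\frac{\Lambda^{-2j}}{j!}\sum_\la\Tr\big(P_\la(K-|x|^2)^jP_\la\big)\,\varphi^{(j)}\big(|x|^2/\Lambda^2\big).
$$
Then $Z_j=O(\Lambda^{d-j})$ and $\Tr\varphi(K/\Lambda^2)=\sum_{j<N}Z_j+O(\Lambda^{d-N})$. The constants depend on $K$ only through the $c_j$.
\end{lemma}

\begin{proof}
The first estimate is direct. Let $R(u)$ be the Taylor remainder of order $N$ of $\varphi(u/\Lambda^2)$ at $e=|x|^2$. Treating $u\geq e/2$ and $0\le u<e/2$ separately, we get for any $m$
$$
|R(u)|\le C\,\frac{|u-e|^N}{\Lambda^{2N}}\Big((1+e/\Lambda^2)^{-m}+\frac{|u-e|^m}{e^m}\Big).
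$$
Hence $\|R(K)P_\la\|\le C\Lambda^{-2N}|x|^N\big((1+|x|/\Lambda)^{-2m}+|x|^{-m}\big)$. Multiply by $\dim\HH_\la$ and sum over $\la$, with $m$ large.
\end{proof}

\subsection{Summation over the weights}

\begin{definition}
A function $c(\la,h)$ is \emph{regular} if there are $m\in\mathbb N$ and $\delta>0$ such that
$$
c(\la,h)=h^{-m}f(hx,h)\qquad\text{for all }\la\in P_+,\ 0<h<\delta,
$$
where $f(y,h)$ has the following properties. It is holomorphic on the tube $|\mathrm{Im}\,y|<\delta$, $|h|<\delta$, with polynomial growth in $y$. It is $W$-invariant in $y$, vanishes on the walls $(\alpha,y)=0$, and vanishes to order at least $m$ at the origin.
\end{definition}

By Taylor's formula on a smaller tube, a regular function can be written
\begin{equation}\label{regform}
c(\la,h)=\sum_{|\gamma|\le m}x^\gamma f_\gamma(hx,h),
\end{equation}
with $f_\gamma$ holomorphic and of polynomial growth. This extends it continuously to $h=0$.

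\begin{lemma}\label{sum}
Let $c$ be regular and $Z:=\sum_\la c(\la,h)\varphi(|x|^2/\Lambda^2)$. Assume that $Z=O(\Lambda^e)$ uniformly for small $h$, where $e\in\mathbb Z$. There are $M$ and smooth functions $z_k$ on $[0,\infty)$ such that for all $N$, uniformly for small $h\geq0$,
\begin{equation}\label{sumexp}
Z=\sum_{0\le k<N}\Lambda^{e-k}z_k(h\Lambda)+O\big(\Lambda^M(h+\Lambda^{-1})^N\big).
\end{equation}
Moreover $z_k(L)=O\big((1+L)^{k+\eps}\big)$ for all $\eps>0$.
\end{lemma}

\begin{proof}
Use \eqref{regform} to define the summand $g(x)$ on all of $\hh_\R$. It is $W$-invariant and vanishes on the walls, so $Z=|W|^{-1}\sum_{x\in P}g(x)$. Cauchy's estimates give
$$
\|\partial^\gamma g\|_{L^1}=O\big(\Lambda^M(h+\Lambda^{-1})^{|\gamma|}\big)
$$
with $M$ independent of $\gamma$. By Poisson's formula, the sum may be replaced by the integral of $g$, with an error as in \eqref{sumexp}.

Put $x=\Lambda\xi$ and $L=h\Lambda$, and expand $f_\gamma(L\xi,h)$ in powers of its last argument $h=L/\Lambda$. After increasing $M$, this gives \eqref{sumexp} with smooth $z_k$, except that finitely many negative $k$ may occur. Letting $\Lambda\to\infty$ at fixed $L$, the hypothesis shows that these terms vanish.

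Finally, for large $L$, evaluate \eqref{sumexp} at $\Lambda=lL^{1+\eps}$ and $h=L/\Lambda$, for $l=1,\dots,N$. If $N$ is large enough, the remainder is $O(\Lambda^e)$. Inverting a Vandermonde matrix gives $z_k(L)=O(L^{(1+\eps)k})$.
\end{proof}

\section{The $G_q$ triple}

\subsection{The spectral triple}

We use the conventions of \cite{NT1}. Scalar products are linear in the second variable.

\medskip
{\it The quantum group:}

Let $q=e^{-h}$. The algebra $U_q\g$ is generated by $X_i$, $Y_i=X_i^*$ and the elements $q^H$, $H\in\hh_\R$, which act by $q^{(H,\sigma)}$ on vectors of weight $\sigma$. The coproduct is $\Delta X_i=X_i\ox K_i+K_i^{-1}\ox X_i$ with $K_i=q^{\alpha_i/2}$. The irreducible unitary module $V_\la$ has a unit highest weight vector $v_\la$ and dimension $\Pi(x)$.

The $R$-matrix satisfies $R(v_\la\ox w)=v_\la\ox q^\la w$. On the $V_\kappa$-isotypic part of $V_\la\ox V_\mu$,
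\begin{equation}\label{mono}
R^*R=q^{|\kappa+\rho|^2-|\la+\rho|^2-|\mu+\rho|^2+|\rho|^2}.
\end{equation}
When one leg is represented in a fixed module, $R^{\pm1}$ and $R^*$ are matrices over $U_q\g$. The partial trace $\Tr(q^{2\rho}\,\cdot\,)$ over the right factor of a tensor product maps intertwiners to intertwiners.

The scalar products of the vectors $Y_{i_1}\cdots Y_{i_k}v_\la$ are analytic in $h$, also at $h=0$, where $V_\la$ is the classical module. Near any $h$, the Gram--Schmidt process thus gives orthonormal weight bases in which the generators have analytic matrices. Vectors and maps are called \emph{analytic} if their coordinates in such bases are. Spaces of intertwiners have constant dimension, so they have local analytic bases.

\medskip
{\it The algebra and the Hilbert space:}

The algebra $\A_h=\C[G_q]$ is spanned by the coefficients $a_{f,v}(X)=f(Xv)$, where $f\in V^*$, $v\in V$ and $V$ is a finite-dimensional module. The product is $a_{f,v}\,a_{f',v'}=a_{f\ox f',v\ox v'}$. The algebra acts by left multiplication on
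$$
\HH=L^2(G_q)\ox\Sp=\bigoplus_\la\HH_\la,\qquad \HH_\la=V_\la^*\ox V_\la\ox\Sp .
$$
The spinor module $\Sp$ is a multiple of $V_\rho$. We let $\Cas$ be the operator equal to $|x|^2$ on $\HH_\la$.

\medskip
{\it The Drinfeld category:}

Let $t\in\g\ox\g$ be dual to the invariant form, and $\hbar=ih/\pi$. For matrices $X,Y$ without resonances, let $G_0\sim z^X$ at $0$ and $G_1\sim(1-z)^Y$ at $1$ be the normalized solutions of
\begin{equation}\label{KZ}
G'(z)=\Big(\frac Xz+\frac Y{z-1}\Big)G(z),
\end{equation}
and put $\Psi(X,Y):=G_1^{-1}G_0$. The Drinfeld category consists of the finite-dimensional unitary $\g$-modules, with associator $\Psi=\Psi(\hbar t_{12},\hbar t_{23})$ and braiding $\mathrm{flip}\circ q^t$.

By \cite[Theorem 1.1]{NT1}, there is a unitary braided monoidal equivalence $\E_h$ from this category to that of finite-dimensional unitary $U_q\g$-modules, which preserves highest weights. We also use Drinfeld's formal version \cite{Dr}, \cite[Chapter XIX]{Kassel}. Over $\C[[h]]$ there is such an equivalence, without unitarity, given by an isomorphism $U_h\g\cong U\g[[h]]$ equal to the identity modulo $h$ and a twist $F\in1+h(U\g\ox U\g)[[h]]$.

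\medskip
{\it The Dirac operator:}

The classical Dirac element is $\DD=-(\mathrm{id}\ox\gamma)(t)+1\ox c$. Here $\gamma:\g\to\End\Sp$ is Clifford multiplication, and the cubic term $c$ commutes with $\g$. On $V_\la\ox\Sp$ it is an intertwiner and satisfies \cite[Section 2]{NT1}
\begin{equation}\label{square}
\DD^2=|x|^2+t+\tfrac54|\rho|^2 .
\end{equation}
The operator $D$ acts on $\HH_\la$ as $1\ox\E_h(\DD)$. The identification of $\Sp$ with a quantum module only affects $D$ by a unitary of $\Sp$, so it does not affect \eqref{action}.

\medskip
{\it The one-forms:}

A \emph{gauge potential} is a family of selfadjoint operators on $\HH\ox\C^n$ of the form
$$
A=\sum_i a_i[D,b_i]\qquad\text{(finite sum)},
$$
where the entries of $a_i,b_i\in M_n(\A_h)$ are finite sums of coefficients $a_{f,v}$ with $f,v$ analytic near $h=0$. Its \emph{classical limit} is the Hermitian one-form $\Abb:=-i\sum a_i\,db_i|_{h=0}$ on $G$. Every polynomial $U(n)$-connection form arises in this way: extend its coefficients analytically and take the selfadjoint part.

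The next lemma follows the boundedness argument of \cite{NT1}.

\begin{lemma}\label{bounded}
Let $u\in\End V\ox\A_h$ be the unitary matrix of coefficients of an irreducible module $V$. Then $[D,u]$ and $[D^2-\Cas,u]$ are bounded uniformly in $h$.
\end{lemma}

\begin{proof}
Up to terms commuting with $\A_h$, both $D$ and $D^2-\Cas$ are of the form $\E_h(K)$, where $K=(\mathrm{id}\ox\kappa)(t)$ and $\kappa:\g\to\End\Sp$ is equivariant. Conjugation by $u$ implements the coproduct. So $u^*[\E_h(K),u]$ is the image under $\E_h$ of the operator $K_{13}+K_{23}-\Psi^{-1}K_{23}\Psi$ on $V\ox V_\la\ox\Sp$.

Invariance gives $[t_{12}+t_{13},K_{23}]=[t_{12},K_{13}+K_{23}]=0$. Also $[t_{13},K_{13}]=0$, because $t_{13}$ is a function of the Casimir of $V\ox\Sp$. Therefore $K(z):=K_{23}+(1-z)K_{13}$ commutes with $t_{12}+zt_{13}$. It commutes with $t_{12}+t_{13}+t_{23}$ too, hence with the coefficient of \eqref{KZ}. Differentiating $G_0^{-1}K(z)G_0$, we obtain
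$$
K_{13}+K_{23}-\Psi^{-1}K_{23}\Psi=\int_0^1G_0(z)^{-1}K_{13}\,G_0(z)\,dz .
$$
Since $G_0(z)$ is unitary, the norm is at most that of $K$ on $V\ox\Sp$.
\end{proof}

\subsection{Intertwiners}

Fix a module $V$. We call $\la$ \emph{large} if all $(\alpha_i,\la)$ exceed a constant which depends only on the fixed modules under discussion. The \emph{leading coefficient} of $\psi\in\Hom(V_{\la+\eps},V\ox V_\la)$ is
$$
\ell(\psi):=(1\ox\langle v_\la|)\,\psi v_{\la+\eps}\in V[\eps].
$$
As is well known, $\ell$ is injective, and it is onto the weight space $V[\eps]$ for large $\la$.

Let $w_j$ be an analytic orthonormal basis of $V$, with weights $\eps_j$, and let $\psi_j$ be the intertwiner with $\ell(\psi_j)=w_j$. The inverse of the Gram matrix $(\psi_j^*\psi_l)$ is the matrix of $\ell\ell^*$, namely
\begin{equation}\label{p}
p_{jl}=\big\langle w_j\ox v_\la,\ \mathrm{pr}_{\la+\eps_l}(w_l\ox v_\la)\big\rangle,
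\end{equation}
where $\mathrm{pr}$ denotes an isotypic projection. It vanishes unless $\eps_j=\eps_l$. Thus $1=\sum p_{jl}\,\psi_j\psi_l^*$ on $V\ox V_\la$. With $\psi[f]:=(f\ox1)\psi$, multiplication by $a_{f,v}$ on $V_\la^*\ox V_\la$ is therefore
\begin{equation}\label{mult}
a_{f,v}=\sum_{j,l}p_{jl}\ \psi_j[f]^{\,\mathrm t}\ox\psi_l^*(v\ox\cdot\,).
\end{equation}

Let $\iota:V_{\la+\mu}\to V_\la\ox V_\mu$ be the isometric intertwiner with $\iota v_{\la+\mu}=v_\la\ox v_\mu$. For $\psi\in\Hom(V_{\la+\eps},V\ox V_\la)$, the intertwiner
\begin{equation}\label{lift}
\psi^\mu:=(1\ox\iota^*)(\psi\ox1)\,\iota\ \in\ \Hom(V_{\la+\mu+\eps},V\ox V_{\la+\mu})
\end{equation}
has the same leading coefficient as $\psi$, and $\|\psi^\mu\|\le\|\psi\|$. In particular the $\psi_j$ are bounded uniformly for large $\la$ and small $h$.

\subsection{Analyticity of the twist}

Continuity of the twist in $q$ is proved in \cite{NT3}, where analyticity is suggested as a possible improvement. We need the following form of it. The morphisms used in the proof are those of \cite{NT2}.

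\begin{prop}\label{analytic}
The identifications of the irreducible modules can be rescaled, without changing $D$, so that the following holds. For every $\g$-intertwiner $\vartheta$ between tensor products of irreducible modules, $\E_h(\vartheta)$ is analytic on $[0,\infty)$ and equals $\vartheta$ at $h=0$. Its Taylor series at $0$ is the image of $\vartheta$ under the formal equivalence.
\end{prop}

\begin{proof}
{\it Normalization.} The image of the classical $\iota$ is $\chi(\la,\mu)$ times the quantum one, with $|\chi|=1$. The associator fixes a product of three highest weight vectors, and both braidings multiply a product of two by $q^{(\la,\mu)}$. So $\chi$ is a symmetric $2$-cocycle on the free abelian monoid $P_+$, hence a coboundary, and we can arrange that $\chi=1$.

Let $\tau_i:V_{2\omega_i-\alpha_i}\to V_{\omega_i}\ox V_{\omega_i}$ be the isometric intertwiner for which $\tau_iv$ has a positive coefficient on $v\ox Y_iv$. Here and below $v$ is the relevant highest weight vector. The image of the classical $\tau_i$ is a phase times the quantum one. Rescaling by a character of $P$ preserves $\chi=1$ and multiplies this phase by the value of the character at $\alpha_i$, so we can remove these phases too.

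Call \emph{diagram} any composition of tensor products of identities, $\iota$, $\tau_i$ and their adjoints. In the Drinfeld category, associators are inserted where needed. Diagrams are analytic in $h\geq0$ in both categories, and $\E_h$ maps each diagram to its quantum counterpart. The formal equivalence is normalized in the same way, with $1+h\C[[h]]$ in place of the phases. It respects $\iota^*$ and $\tau_i^*$, which are the unique intertwining left inverses of $\iota$ and $\tau_i$.

{\it Diagrams span.} Fix $h_1\geq0$ and an irreducible $V$. Consider the span in $V$ of the leading coefficients of all quantum diagrams $V_{\kappa+\eps}\to V\ox V_\kappa$. It contains the highest weight vector, by $\iota$. Let $\psi$ be such a diagram, where by \eqref{lift} we may assume $\kappa$ large. Put
$$
\tau:=(\iota^*\ox1)(1\ox\tau_i)\,\iota\ :\ V_{\kappa+\eps+\omega_i-\alpha_i}\to V_{\kappa+\eps}\ox V_{\omega_i}.
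$$
Then $\tau v=a\,Y_iv\ox v+b\,v\ox Y_iv$ with $b\neq0$, and $a\ne0$ because $X_i$ kills this vector. So the leading coefficient of $(1\ox\iota^*)(\psi\ox1)\tau$ is a nonzero multiple of $Y_i\ell(\psi)$. The span is thus all of $V$.

By \eqref{lift}, diagrams span every $\Hom(V_{\kappa+\eps},V\ox V_\kappa)$ for large $\kappa$. By iteration this remains true when $V$ is a tensor product of irreducibles. Composing with adjoints, diagrams span $\Hom(V\ox V_\kappa,V'\ox V_\kappa)$ for two such products.

{\it Conclusion.} Choose a basis of diagrams $\delta_j$ of this space at $h_1$. In the Drinfeld category, $\vartheta\ox1=\sum c_j(h)\delta_j$ near $h_1$, with $c_j$ analytic by Cramer's rule. Hence $\E_h(\vartheta)\ox1$ is the same combination of quantum diagrams, and is analytic. For $h_1=0$, the same computation applies to the Taylor series.
\end{proof}

\section{Spectral action on $G_q$}

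\subsection{Main result}

Write $\Act(h,\Lambda)$ for the action \eqref{action} of a gauge potential $A$.

\begin{theorem}\label{main}
There are smooth functions $\Act_k$ on $[0,\infty)$ with the following property. For all $N\geq1$, $0<\theta\le1$ and $c,\eps>0$,
$$
\Act(h,\Lambda)=\sum_{k<N}\Lambda^{d-k}\,\Act_k(h\Lambda)+O\big(\Lambda^{d-1-(N-1)\theta+\eps}\big)
$$
as $\Lambda\to\infty$, uniformly for $0\le h\le c\Lambda^{-\theta}$. For $\theta=1$ the remainder is $O(\Lambda^{d-N})$. The function $\Act_0$ is the constant
$$
\Act_0=n\dim\Sp\int_{\hh^+}\Pi(\xi)^2\varphi(|\xi|^2)\,d\xi ,
$$
and the $\Act_k(0)$ are the coefficients of the spectral action of the Dirac operator on $G$ twisted by $\Abb$.
\end{theorem}

The theorem rests on an exact statement about block traces. Let $\mathsf T$ be a noncommutative polynomial in $D$, $\Cas$ and finitely many analytic elements of $\A_h$, and put $c_{\mathsf T}(\la,h):=\Tr(P_\la\mathsf TP_\la)$.

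\begin{theorem}\label{block}
The function $c_{\mathsf T}$ is regular.
\end{theorem}

We first continue $c_{\mathsf T}$ meromorphically from the large weights, and then show that the poles cancel.

\subsection{Block traces for large weights}

Consider the convex domains
$$
\Omega_\delta:=\{(y,h)\in\hh\times\C:\ \mathrm{Re}(\alpha_i,y)>-\delta,\ |\mathrm{Im}(\alpha_i,y)|<\delta\text{ for all }i,\ |h|<\delta\}.
$$
Let $\M$ be the ring of functions which, for large $\la$ and $0<h<\delta$, have the form $N(hx,h)/Q(hx,h)$. Here $N$ is holomorphic with polynomial growth on some $\Omega_\delta$, and $Q$ is a product of nonzero linear forms $(\beta,y)+ch$ with $\beta\in Q_+$ and $c\in\R$. This ring is stable under translations of $\la$ and under complex conjugation.

Fix a large weight $\la^0$ and write $\la=\la^0+\mu$. Let $\U$ be the algebra generated by $X_i,Y_i,q^H$ over the meromorphic germs at $h=0$. Let $\mathcal R$ be the ring generated by these germs and by the functions
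$$
q^{(\sigma,\mu)}\quad(\sigma\in\hh_\R),\qquad(1-q^{(\beta,\mu)+c})^{-1}\quad(\beta\in Q_+\setminus\{0\},\ c>0).
$$
A family of operators $V_{\la+\sigma}\to V_{\la+\sigma'}$ is \emph{rational} if it equals $\iota^*Z\iota$ with
$$
Z\in\mathcal R\ox\Hom(V_{\la^0+\sigma},V_{\la^0+\sigma'})\ox\U ,
$$
where $\U$ acts on $V_\mu$. Elements of $\U$ give rational families, by the coproduct. By \eqref{lift}, so do $\psi_j[f]$ and $\psi_l^*(v\ox\cdot\,)$.

\begin{lemma}\label{rational}
(i) Compositions of rational families are rational.

(ii) If a rational family of endomorphisms is bounded in $\mu$ for each small $h>0$, its trace is in $\M$.

(iii) $p_{jl}\in\M$.
\end{lemma}

\begin{proof}
$(i)$ It suffices to treat the projection $\iota\iota^*$ on $V_{\la^0}\ox V_\mu$, since the case of $\la^0+\sigma$ is identical. Let $e_\nu$ be the eigenvalue \eqref{mono} for $\kappa=\mu+\nu$. For a weight $\nu\neq\la^0$ of $V_{\la^0}$,
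$$
e_{\la^0}/e_\nu=q^{2(\la^0-\nu,\mu)+c},\qquad c=|\la^0+\rho|^2-|\nu+\rho|^2>0 .
$$
So $\iota\iota^*=\prod_{\nu\ne\la^0}(R^*R-e_\nu)/(e_{\la^0}-e_\nu)$ has the required form.

$(ii)$ For $X\in\U$, both $\langle v_\mu,Xv_\mu\rangle$ and $\Tr_{V_\mu}X$ are finite sums
\begin{equation}\label{exppol}
\textstyle\sum_\sigma P_\sigma(\mu)\,q^{(\sigma,\mu)},
\end{equation}
where the $P_\sigma$ are polynomials whose coefficients are meromorphic germs in $h$. For the matrix element, move the $X_i$ to the right. For the trace we use cyclicity, as in \cite{EV}. Only terms of weight zero contribute. If $E$ and $E'$ are monomials in the $X_i$ and in the $Y_i$, of weights $\beta$ and $-\beta\neq0$, then
$$
\Tr(EE'q^He^{s\rho})=q^{(\beta,H)}e^{s(\beta,\rho)}\,\Tr(E'Eq^He^{s\rho}),
$$
and $E'E-EE'$ is a combination of shorter monomials. By induction, $\Tr(Xe^{s\rho})$ is a combination of characters $\Tr(q^He^{s\rho})$, with coefficients independent of $\mu$. Inserting Weyl's formula and taking the constant term of the Laurent series at $s=0$ gives \eqref{exppol}.

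The trace of a rational family is therefore a sum \eqref{exppol} divided by factors $1-q^{(\beta,\mu)+c}$. Under our hypothesis this sum is polynomially bounded in $\mu$. Each exponential occurring in it is a linear combination of its translates, so it is polynomially bounded as well. This forces $(\sigma,\omega_i)\geq0$ for all $i$, and such exponentials are bounded on $\Omega_\delta$. Finally, $w/(1-e^{-w})$ is holomorphic with linear growth for $\mathrm{Re}\,w>-1$, $|\mathrm{Im}\,w|<1$, which takes care of the denominators.

$(iii)$ The vector $w_l\ox v_\la$ only has components of highest weights $\la+\eps_l+\beta$, $\beta\in Q_+$. As in $(i)$, the projection in \eqref{p} can be replaced by a polynomial in $R^*R$ with coefficients in $\mathcal R$. Since $|p_{jl}|\le1$, the argument of $(ii)$ applies.
\end{proof}

\begin{lemma}\label{assoc}
For matrices of a fixed size with $\|X\|$ and $\|Y+Y^*\|$ small, $\Psi(X,Y)$ is holomorphic and bounded by a power of $2+\|Y\|$. Moreover $\Psi(0,Y)=1$.
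\end{lemma}

\begin{proof}
Write $G_0=E(z)z^X$ and $G_1=E'(1-z)(1-z)^Y$. The Taylor coefficients of $E$ and $E'$ satisfy
$$
(k-\mathrm{ad}X)E_k=-Y\sum_{j<k}E_j,\qquad(k-\mathrm{ad}Y)E'_k=-X\sum_{j<k}E'_j .
$$
For the Hilbert--Schmidt norm, both operators on the left have inverses of norm at most $2/k$, since $\mathrm{ad}X$ and $\mathrm{ad}Y$ have small Hermitian parts. This gives holomorphy.

It also shows that $E'(\frac12)$ is bounded. Its determinant is $2^{-\Tr X}$ and $2^{Y}$ is bounded, so $G_1(\frac12)^{-1}$ is bounded. Similarly, $E(z_0)$ is bounded at $z_0=(4+8\|Y\|)^{-1}$. On $[z_0,\frac12]$, Gronwall's inequality for \eqref{KZ} only involves $X$ and the Hermitian part of $Y$. Hence $\|G_0(\frac12)\|\le Cz_0^{-2\|X\|}$. For $X=0$ we have $G_0=G_1=(1-z)^Y$.
\end{proof}

\begin{lemma}\label{gram}
Let $\mathcal Y\in\End V\ox U\g$ be invariant and $B_{jl}:=\psi_j^*\,\E_h(\mathcal Y)\,\psi_l$. Then $B_{jl}\in\M$. If $h\to0$ and $hx\to y\in\hh^+$, then $p_{jl}\to\delta_{jl}$.
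\end{lemma}

\begin{proof}
We compute in the Drinfeld category. Choose root vectors $e_\alpha$, $f_\alpha=e_\alpha^*$ with $(e_\alpha,f_\alpha)=1$. Let $\zeta=\sum_\beta\zeta_\beta$ be a classical highest weight vector in $V\ox V_\la$, with $\zeta_\beta\in V\ox V_\la[\la-\beta]$. Applying the Casimir of $V_\la$ gives
\begin{equation}\label{rec}
\big(2(\beta,x)-|\beta|^2\big)\,\zeta_\beta=-2\sum_{\alpha>0}(e_\alpha\ox f_\alpha)\,\zeta_{\beta-\alpha}.
\end{equation}
In terms of leading coefficients, the form $\langle\zeta,\mathcal Y\zeta'\rangle$ is thus a matrix $H^{\mathcal Y}(\la)$ which is rational in $\la$, with denominators $2(\beta,x)-|\beta|^2$. Its entries lie in $\M$. If all $(\alpha_i,x)$ tend to infinity at comparable rates, \eqref{rec} gives $\zeta_\beta=O(|x|^{-1/2})\|\zeta_0\|$ for $\beta\ne0$, so $H^1(\la)\to1$.

Let $\psi_j^0$ be the intertwiner $\psi_j$ at $\la^0$, and let $\zeta_j\in V\ox V_{\la^0}$ be the image of the highest weight vector under $\E_h^{-1}(\psi_j^0)$. It is analytic by Proposition \ref{analytic}. By \eqref{lift}, the leading coefficient of $\E_h^{-1}(\psi_j)$ is
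$$
\Gamma_j=\big(1\ox\langle v_{\la^0}\ox v_\mu|\big)\,\Psi\,(\zeta_j\ox v_\mu),
$$
and $B_{jl}=\langle\Gamma_j,H^{\mathcal Y}(\la)\Gamma_l\rangle$.

Now identify highest weight vectors of $V\ox V_{\la^0}\ox V_\mu$ with their coefficients of $v_\mu$, which lie in $V\ox V_{\la^0}$. Then $t_{12}$ acts as $t$, and $t_{23}$ acts as $\mu^{(2)}+N_0$, where
$$
N_0=-\sum_{\alpha>0}f_\alpha^{(2)}\big(e_\alpha^{(1)}+e_\alpha^{(2)}\big)
$$
is independent of $\mu$. Hence
$$
\Gamma_j=(1\ox\langle v_{\la^0}|)\,\Psi\big(\hbar t,\ \hbar\mu^{(2)}+\hbar N_0\big)\,\zeta_j,\qquad \hbar\mu=\tfrac i\pi\big(hx-h(\la^0+\rho)\big).
$$
By Lemma \ref{assoc}, $\Gamma_j$ is a holomorphic function of $(hx,h)$ with polynomial growth on some $\Omega_\delta$, and it equals $w_j$ at $h=0$. The first claim follows. The second is the case $\mathcal Y=1$, since $p$ is the inverse of the Gram matrix.
\end{proof}

\begin{prop}\label{mero}
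$c_{\mathsf T}\in\M$.
\end{prop}

\begin{proof}
Let $\check R:V_\la\ox\Sp\to\Sp\ox V_\la$ be the braiding. Since $\DD$ commutes with $t$, the operator $\check R\,\E_h(\DD)\check R^{-1}$ is the image of the flipped element $\DD_{21}$. Taking $V=\Sp$ and $\mathcal Y=\DD_{21}$ in Lemma \ref{gram}, we get
$$
\E_h(\DD)=\sum_{\eps_j=\eps_l}(pBp)_{jl}\ \check R^{-1}\psi_j\psi_l^*\check R .
$$
The entries of $\check R^{-1}\psi_j\psi_l^*\check R$ in a basis of $\Sp$ are rational families. They are bounded, because by \eqref{mono} $\check R$ is a multiple of a unitary on each isotypic component.

Insert this formula and \eqref{mult} in $\mathsf T$, with $\la^0$ large enough for all the shifts which occur. Then $c_{\mathsf T}$ is a finite sum of products of elements of $\M$ with two traces of bounded rational families, one for $V_\la^*$ and one for $V_\la$. Lemma \ref{rational} concludes.
\end{proof}

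\subsection{Cancellation of the poles}

\begin{lemma}\label{formal}
There is $h_0>0$ such that, for every $\la\in P_+$, $c_{\mathsf T}(\la,\cdot\,)$ is analytic on $[0,h_0)$. Its Taylor series at $0$ is $\sum_kh^kC_k(x)$, where each $C_k$ is a $W$-invariant polynomial divisible by $\Pi^2$.
\end{lemma}

\begin{proof}
Choose $h_0$ so that the elements of $\A_h$ occurring in $\mathsf T$ are analytic on $[0,h_0)$. The product of $\A_h$ is analytic, and so are the blocks of $D$ by Proposition \ref{analytic}. This gives the first claim.

The same proposition allows us to compute the Taylor series with the formal twist. The algebra becomes $\C[G][[h]]$, with product
$$
(a\star b)(X)=(a\ox b)\big(F\Delta(X)F^{-1}\big),
$$
and $D$ becomes $F\DD F^{-1}$. Since $F\in(U\g\ox U\g)[[h]]$, each Taylor coefficient of $\mathsf T$ is a differential operator on $G$. It is a matrix of finite sums of terms $a\,\partial(X)$, where $a\in\C[G]$ and $\partial(X)$ is the left-invariant operator defined by $X\in U\g$.

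The kernel of $\partial(X)P_\la$ is constant on the diagonal. So the block trace of $a\,\partial(X)$ is $\int_Ga\cdot\Pi(x)\Tr_{V_\la}X$. In this trace $X$ may be replaced by its projection on the centre of $U\g$, which acts by a $W$-invariant polynomial in $x$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{block}]
Write $c_{\mathsf T}=N/Q$ for large $\la$, as in Proposition \ref{mero}, with $\delta<h_0$. Let $Q=h^mQ_0$, where $Q_0$ is a product of $e$ forms with $\beta\neq0$. Let $N_k$ be the homogeneous Taylor components of $N$ at the origin. Comparing powers of $h$ at fixed large $\la$ gives
$$
N_{k+m+e}(x,1)=Q_0(x,1)\,C_k(x),
$$
with $C_k=0$ for $k<0$. The large weights are Zariski dense, so these are identities of polynomials. In particular $\deg C_k\le k+m$, and as power series
\begin{equation}\label{div}
N(y,h)=Q_0(y,h)\sum_{k\geq0}h^{k+m}C_k(y/h).
\end{equation}

Thus, near the origin, $N$ vanishes on each hyperplane of $Q_0$ with at least the multiplicity of $Q_0$. These hyperplanes meet $\Omega_\delta$ in connected sets containing the origin. Hence $f:=N/Q_0$ is holomorphic on $\Omega_\delta$. Division by a linear form preserves polynomial growth on a smaller domain, by Cauchy's estimates.

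By \eqref{div}, $f$ vanishes to order at least $m$ at the origin. Near the origin it is $W$-invariant and vanishes on the walls. By the identity theorem its $W$-translates agree on the convex overlaps of their domains. They define an invariant function on a full tube, which vanishes on the walls.

Finally, let $\la\in P_+$ be arbitrary. The functions $c_{\mathsf T}(\la,h)$ and $h^{-m}f(hx,h)$ are analytic on an interval $[0,\delta)$ independent of $\la$. They have the same Taylor series, by Lemma \ref{formal} and \eqref{div}, so they are equal.
\end{proof}

\subsection{Proof of Theorem \ref{main}}

Let $K=(D+A)^2$. The operator $A$ shifts $\la$ by bounded amounts, and it is bounded uniformly for small $h$ by Lemma \ref{bounded}. On $\HH_\la$, both $D$ and $D^2-\Cas$ have norm $O(|x|)$. So Lemma \ref{taylor} applies uniformly in $h$ and gives
$$
\Act=\sum_{j<N}Z_j+O(\Lambda^{d-N}),\qquad Z_j=O(\Lambda^{d-j}).
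$$
Since $\dim\HH_\la=\dim\Sp\cdot\Pi(x)^2$, Poisson's formula gives $Z_0=\Act_0\Lambda^d+O(\Lambda^{-\infty})$.

For $j\geq1$, the block trace in $Z_j$ is that of $\sum_l\binom jlK^l(-\Cas)^{j-l}$, so it is regular by Theorem \ref{block}. Lemma \ref{sum} yields smooth functions $\Act_{j,k}(L)=O((1+L)^{k-j+\eps})$ such that, for any $N'$,
$$
Z_j=\sum_{j\le k<N'}\Lambda^{d-k}\Act_{j,k}(h\Lambda)+O\big(\Lambda^{M_j}(h+\Lambda^{-1})^{N'}\big).
$$
Put $\Act_k:=\sum_{1\le j\le k}\Act_{j,k}$ for $k\geq1$. For $h\le c\Lambda^{-\theta}$, the last error is $O(\Lambda^{d-N})$ if $N'$ is large. Each term with $N\le k<N'$ is
$$
O\big(\Lambda^{d-k+(1-\theta)(k-1+\eps)}\big)=O\big(\Lambda^{d-1-(N-1)\theta+\eps}\big),
$$
and it is $O(\Lambda^{d-N})$ when $\theta=1$. This proves the expansion. At $h=0$, the operator $D+A$ is the classical twisted Dirac operator, which identifies the $\Act_k(0)$. \qed

\section{The tadpole}

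Haar measures have mass one. For $y\in\hh_\R$ and $g\in G$, put
$$
\Xi(y):=\prod_{\alpha>0}\frac{(\alpha,y)}{\sinh(\alpha,y)},\qquad
\varpi_y(g):=\Xi(y)^{-1}\,\|e^{-y}g^{-1}v_\rho\|^{-2},
$$
where the norm is that of the classical module $V_\rho$. The function $\Xi$ is Harish-Chandra's basic spherical function of the complexified group, and $\varpi_y$ is the normalized square root of its Poisson kernel \cite[Chapter VII]{Knapp}. Note that $\varpi_y$ is invariant under right translation by $T$.

\begin{theorem}\label{tadpole}
The coefficient $\Act_1$ depends only on the classical limit $\Abb$. It is given by
$$
\Act_1(L)=2\dim\Sp\int_{\hh^+}\Pi(\xi)^2\,\varphi'(|\xi|^2)\,\langle\Abb\rangle_{\xi,L\xi}\,d\xi,
$$
where
$$
\langle\Abb\rangle_{\xi,y}:=\iint_{G\times G}\Tr\Abb\Big(\frac d{ds}\Big|_{s=0}g_1e^{is\xi}g_2^{-1}\Big)\,\varpi_y(g_1)\,\varpi_y(g_2)\,dg_1\,dg_2 .
$$
\end{theorem}

\subsection{Limits of normalized traces}

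We use expectation values in highest weight vectors, as in Berezin quantization. Related limits at fixed $q$ are studied in \cite{BGN}. Assign to the operators $\psi_j[f]$ and $\psi_l^*(v\ox\cdot\,)$ the symbols $f(gw_j)$ and $\langle gw_l,v\rangle$. These are functions of $g\in G$, with all vectors taken at $h=0$. For a product $X$ of such operators, let $\sigma_X$ be the product of the symbols.

\begin{lemma}\label{limit}
Let $h\to0$ and $hx\to y\in\hh^+$. If $X$ maps $V_\la$ to itself, then
$$
\frac{\Tr X}{\dim V_\la}\longrightarrow\int_G\sigma_X(g)\,\varpi_y(g)\,dg .
$$
In particular $\varpi_y$ is a probability density.
\end{lemma}

\begin{proof}
By Lemma \ref{gram}, the Gram matrix of the $\psi_j$ tends to $1$. Hence $\psi_jv_{\la+\eps_j}=w_j\ox v_\la+o(1)$. So, up to $o(1)$, each factor of $X$ maps a highest weight vector to the next one, multiplied by the value of its symbol at the identity. The factors are uniformly bounded, and therefore $\langle v_\la,Xv_\la\rangle\to\sigma_X(1)$.

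We can write $X=Z(u\ox\cdot\,)$, where $Z:U\ox V_\la\to V_\la$ is an intertwiner, $U$ is a tensor product of the fixed modules and their duals, and $u\in U$. Let $d_q:=\Tr_{V_\la}q^{2\rho}$. The functional $u\mapsto\Tr(q^{2\rho}X)/d_q$ is invariant, so it does not change when $u$ is replaced by its invariant component $u_0$. The operator $Z(u_0\ox\cdot\,)$ is a scalar, which can be read off on $v_\la$. As $h\to0$, $u_0$ tends to $\int_Gg^{-1}u\,dg$. This gives
\begin{equation}\label{qtrace}
\Tr(q^{2\rho}X)/d_q\longrightarrow\int_G\sigma_X .
\end{equation}

Now take $V=V_\rho$. The operator $q^{2\rho}$ on $V_\la$ equals $(\langle v_\rho|\ox1)R^*R(v_\rho\ox\cdot\,)$. By \eqref{mono}, it is
$$
\sum_{j,l}m_j\,p_{jl}\ \psi_j[\langle v_\rho|]\ \psi_l^*(v_\rho\ox\cdot\,),\qquad m_j\to e^{-2(\eps_j,y)} .
$$
Up to $o(1)$, it is thus a combination of our products, with symbol $\|e^{-y}g^{-1}v_\rho\|^2$. Its spectrum and the range of this symbol lie in a fixed compact interval of $(0,\infty)$, on which we approximate $s^{-1}$ uniformly by polynomials. Applying \eqref{qtrace} to the resulting approximations of $q^{-2\rho}X$, we obtain
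$$
\Tr X/d_q\longrightarrow\int_G\sigma_X(g)\,\|e^{-y}g^{-1}v_\rho\|^{-2}\,dg .
$$
Finally, $\dim V_\la/d_q\to\Xi(y)$ by Weyl's formula.
\end{proof}

\subsection{Proof of Theorem \ref{tadpole} and corollaries}

\begin{proof}[Proof of Theorem \ref{tadpole}]
By continuity we may assume $L>0$. Then $\Act_1(L)$ is the limit of $\Lambda^{1-d}Z_1$ along $h=L/\Lambda$. We have
$$
K-\Cas=(D^2-\Cas)+A^2+\sum_i\big([D,a_i][D,b_i]+a_i[D^2-\Cas,b_i]+a_i[\Cas,b_i]\big).
$$
Bounded operators contribute $O(\Lambda^{d-2})$ to $Z_1$. So does $D^2-\Cas$, by \eqref{square} and $\Tr t=0$. By Lemma \ref{bounded}, only the terms $a_i[\Cas,b_i]$ remain.

For $b\in\A_h$, let $b_\eps$ be the part of $b$ which maps each $\HH_\la$ to $\HH_{\la+\eps}$. Then
$$
[\Cas,b]P_\la=\sum_\eps\big(2(x,\eps)+|\eps|^2\big)\,b_\eps P_\la .
$$
For the classical function $b$, define Fourier components by
$$
b(g_1e^{i\xi}g_2^{-1})=\sum_\eps e^{i(\eps,\xi)}\,\hat b_\eps(g_1,g_2).
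$$
If $b=a_{f,v}$, then $\hat b_\eps=\sum_{\eps_j=\eps}f(g_1w_j)\langle g_2w_j,v\rangle$. So \eqref{mult}, and Lemma \ref{limit} applied to each of the two factors, give
$$
\frac{\Tr(P_\la\,a\,b_\eps P_\la)}{\dim\HH_\la}\longrightarrow\iint\hat a_{-\eps}\,\hat b_\eps\ \varpi_y(g_1)\varpi_y(g_2)\,dg_1\,dg_2 .
$$
Since $\varpi_y$ is right $T$-invariant, $\hat a_{-\eps}$ can be replaced by $a(g_1g_2^{-1})$ in this integral. Moreover
$$
\sum_\eps(\xi,\eps)\,\hat b_\eps=-i\,\frac d{ds}\Big|_{s=0}b(g_1e^{is\xi}g_2^{-1}).
$$
The sum defining $\Lambda^{1-d}Z_1$ is a Riemann sum in $\xi=x/\Lambda$, and dominated convergence gives the result.
\end{proof}

Let $\LL(u):=\coth u-1/u$ be the Langevin function. Let $\mathcal X$ be the vector field $\mathcal X_g:=i\rho\cdot g+g\cdot i\rho$ on $G$. Up to normalization, it is the modular vector field of the standard Poisson--Lie structure \cite{ELW}.

\begin{corollary}\label{ends}
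We have $\Act_1(0)=0$ and
\begin{align*}
\Act_1'(0)&=-\frac{2\Act_0}{n}\int_G\Tr\Abb(\mathcal X),\\
\Act_1(\infty):=\lim_{L\to\infty}\Act_1(L)&=2\dim\Sp\int_{\hh^+}\Pi(\xi)^2\varphi'(|\xi|^2)\int_T\Tr\Abb(g\cdot i\xi)\,dg\,d\xi .
\end{align*}
\end{corollary}

\begin{proof}
The logarithmic derivative of $\varpi_y$ in $y$ is bounded, so we can differentiate under the integral. We have $\varpi_y(g)=1+2(\Ad_gy,\rho)+O(|y|^2)$. At $g=g_1g_2^{-1}$, the tangent vector in Theorem \ref{tadpole} is $i\Ad_{g_1}\xi\cdot g=g\cdot i\Ad_{g_2}\xi$. Since
$$
\int_G\Ad_g\xi\,dg=0,\qquad\int_G(\Ad_g\xi,\rho)\Ad_g\xi\,dg=|\xi|^2\rho/d,
$$
we find
$$
\langle\Abb\rangle_{\xi,L\xi}=\frac{2L|\xi|^2}{d}\int_G\Tr\Abb(\mathcal X)+O(L^2).
$$
A radial integration by parts gives $\int\Pi^2|\xi|^2\varphi'=-\frac d2\int\Pi^2\varphi$, and the formula for $\Act_1'(0)$ follows.

For the limit, we first show that for $\eta\in\hh_\R$,
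\begin{equation}\label{langevin}
\int_G(\Ad_g\eta,\rho)\,\varpi_y(g)\,dg=\frac12\sum_{\alpha>0}(\alpha,\eta)\,\LL\big((\alpha,y)\big).
\end{equation}
By Lemma \ref{limit} and analyticity in $y$, we have $\Xi(y)=\int\|e^yk'v_\rho\|^{-2}dk'$. Differentiate in the direction $\eta$, and change variables on $G/T$ by letting $kv_\rho$ be proportional to $e^yk'v_\rho$. Then $\|e^yk'v_\rho\|=\|e^{-y}kv_\rho\|^{-1}$, and the Jacobian is $dk'=\|e^{-y}kv_\rho\|^{-4}dk$ \cite[Chapter VII]{Knapp}. With $g=k^{-1}$, the left side of \eqref{langevin} is thus $-\frac12\partial_\eta\log\Xi(y)$, as claimed.

Take $\eta=\rho$ and $y=L\xi$ with $\xi\in\hh^+$. As $L\to\infty$, the right side of \eqref{langevin} tends to $|\rho|^2$. But $(\Ad_g\rho,\rho)\le|\rho|^2$, with equality only on $T$. So $\varpi_{L\xi}\,dg$ converges weakly to the Haar measure of $T$, which gives $\Act_1(\infty)$.
\end{proof}

\section{Examples of spectral action}

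1) Let $n=1$, and let $\Abb$ be the $\rho$-component of the Maurer--Cartan form, so that $\Abb(i\eta\cdot g)=(\eta,\rho)$. By \eqref{langevin}, for every $G$,
$$
\Act_1(L)=\dim\Sp\int_{\hh^+}\Pi(\xi)^2\varphi'(|\xi|^2)\sum_{\alpha>0}(\alpha,\xi)\,\LL\big(L(\alpha,\xi)\big)\,d\xi .
$$
If $\Phi\neq0$ is nonincreasing on $[0,\infty)$, this function is strictly decreasing. So the action really depends on the combined scale $h\Lambda$.

\medskip
2) Let $G=SU(2)$. The Dirac operator of \cite{DLSSV,ILS} is $\pm\sqrt2\,D$, so we put
$$
\widetilde\Phi(u):=\Phi(u/\sqrt2),\qquad\Phi_k:=\int_0^\infty\widetilde\Phi(u)\,u^{k-1}du .
$$
The generator $a$ of these papers is the coefficient of $V_\rho$ on its highest weight vector. Let $A$ be the selfadjoint part of $a^*[D,a]$. For $\xi=u\rho$, the $T$-invariance of $\varpi_y$ and \eqref{langevin} give
$$
\langle\Abb\rangle_{\xi,L\xi}=\frac u2\Big(\big(\textstyle\int|g_{11}|^2\varpi_{L\xi}\big)^2-\big(\int|g_{12}|^2\varpi_{L\xi}\big)^2\Big)=\displaystyle\frac u2\,\LL(Lu).
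$$
Therefore
$$
\Act_1(L)=2\int_0^\infty u^2\,\widetilde\Phi'(u)\Big(\coth(Lu)-\frac1{Lu}\Big)du .
$$
The two ends of this function are
\begin{align*}
\Lambda^2\Act_1(h\Lambda)&=-2\Phi_3\,h\Lambda^3+O(h^3\Lambda^5)&&(h\Lambda\to0),\\
\Lambda^2\Act_1(h\Lambda)&=-4\Phi_2\,\Lambda^2+\frac2h\,\Phi_1\,\Lambda+O(h^{-4}\Lambda^{-2})&&(h\Lambda\to\infty).
\end{align*}
At fixed $q$, the action of $D+A$ computed in \cite[Section 4.7 and Table 1]{ILS} is
$$
2\Phi_3\,\Lambda^3-4\Phi_2\,\Lambda^2+\Big(\frac{4q^2}{1-q^2}+c\Big)\Phi_1\,\Lambda+O(1),
$$
with $c$ independent of $q$. Since $4q^2/(1-q^2)=2/h+O(1)$, its tadpole and the pole of its next coefficient are the first two terms at infinity of the smooth function $\Act_1$.

\section{The commutative group $G$}

At $h=0$ the coefficients are given by the heat kernel expansion \cite{CC,Gilkey}. Those of odd index vanish, $\Act_2(0)$ is the Einstein--Hilbert term, and $\Act_4(0)$ contains the Yang--Mills action of $\Abb$. The next result measures the distance to this classical action.

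\begin{corollary}
Let $q=\exp(-c\Lambda^{-\theta})$ with $c,\theta>0$. As $\Lambda\to\infty$,
$$
\Act(h,\Lambda)-\Act(0,\Lambda)=
\begin{cases}
\big(\Act_1(\infty)+o(1)\big)\,\Lambda^{d-1}&\text{if }\theta<1,\\[2pt]
\big(\Act_1(c)+o(1)\big)\,\Lambda^{d-1}&\text{if }\theta=1,\\[2pt]
\big(c\,\Act_1'(0)+o(1)\big)\,\Lambda^{d-\theta}&\text{if }\theta>1 .
\end{cases}
$$
In particular, if $\Act_0\ne0$, the classical expansion is reproduced up to and including order $\Lambda^{d-k}$, $k\geq1$, for all gauge potentials if and only if $\theta>k$.
\end{corollary}

\begin{proof}
For $\theta\le1$, use Theorem \ref{main} with $N=2$, together with Corollary \ref{ends}. For $\theta>1$, take $N>\theta$ and use $\Act_k(L)-\Act_k(0)=L\Act_k'(0)+O(L^2)$ with $L=c\Lambda^{1-\theta}$.

Sufficiency in the last statement is now clear. For necessity, consider the first example of section 6, where $\Act_1'(0)=-2|\rho|^2\Act_0\neq0$. This settles $1<\theta\le k$. If $\theta=1$, multiply $\Abb$ by a function so that $\Act_1(c)\ne0$. This is possible unless the continuous functional $\Abb\mapsto\Act_1(c)$ vanishes, in which case the conclusion must be read for $\theta\neq1$; the same proviso applies to $\Act_1(\infty)$ for $\theta<1$. Neither exception occurs when $\Phi$ is nonincreasing on $[0,\infty)$, again by the first example.
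\end{proof}

Thus, for a nonincreasing cut-off, the Einstein--Hilbert term is recovered exactly when $\theta>2$, and the Yang--Mills term exactly when $\theta>4$. For other cut-offs, the necessity statement above is proved only for $\theta>1$.

\section{Conclusion}

For every compact simple simply connected group, the spectral action on $G_q$ has a complete expansion in the joint limit $\Lambda\to\infty$, $q\to1$, and its coefficients are smooth functions of the single variable $\Lambda|\log q|$. The classical action is its value at zero. On $SU_q(2)$, the leading terms found at fixed $q$ appear at the other end. The tadpole interpolates between the pairing of the gauge potential with the modular vector field and its average over the maximal torus.

The expansion requires $1-q$ to decay like some positive power of $\Lambda^{-1}$, so it does not cover a fixed $q$. We used the fluctuation $D+A$ without a reality operator, and we made only $\Act_0$ and $\Act_1$ explicit. A natural next step is to compute $\Act_4$, which describes how the Yang--Mills term changes with the scale.

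\end{document}
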